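\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,mathtools,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sg}{\mathscr{S}}
\newcommand{\Ag}{\mathcal{A}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\BUC}{\mathrm{BUC}}
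\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Liouville and strong Feller properties]{The Liouville and strong Feller properties of nonlinear L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Liouville property and the regularizing effect of nonlinear L\'evy processes without any ellipticity assumption. First, we prove a Choquet--Deny theorem for convex Markovian convolution semigroups on abelian Polish groups which are continuous from above. Second, we give a necessary and sufficient condition for scale invariant H\"older estimates for the equation $\partial_tu=\sup_{\la\in\La}A_\la u$ on $\R^d$. For $G$-Brownian motion and for nonlinear stable processes this yields a dichotomy. If the linear span of each underlying L\'evy process can be reached from every point, then bounded measurable data become H\"older continuous, with a critical exponent that we identify. Otherwise the strong Feller property fails. In particular, we determine which degenerate second order Bellman operators with constant coefficients admit interior H\"older estimates. The exponent is computed in several examples.
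\end{abstract}

\maketitle

\section{Introduction}

This paper is about two basic properties of L\'evy processes under nonlinear expectations: the constancy of bounded harmonic functions and the smoothing of bounded initial data. Both are well understood for a classical L\'evy process $(X_t)_{t\ge0}$ in $\R^d$, with semigroup and symbol given by
\[
 (S(t)f)(x)=\E\big(f(x+X_t)\big),\qquad \E\big(e^{i\xi\cdot X_t}\big)=e^{-t\psi(\xi)}.
\]
By the theorem of Choquet and Deny \cite{CD}, a bounded continuous function is invariant under the semigroup exactly if it is periodic with respect to the smallest closed subgroup which carries the process. Hence all these functions are constant if and only if $\psi$ vanishes only at the origin, see Alibaud et al.~\cite{ADEJ} and Berger and Schilling \cite{BS}. By a theorem of Hawkes \cite{Haw}, $S(t)$ maps bounded Borel functions to continuous functions if and only if the law of $X_t$ is absolutely continuous.

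Denk, Kupper and Nendel \cite{DKN} identify L\'evy processes under convex expectations with convex Markovian convolution semigroups $(\Sg(t))_{t\ge0}$. Following Nisio, they attach such a semigroup to a family $(A_\la)_{\la\in\La}$ of linear generators, and they show that $u(t)=\Sg(t)f$ is a viscosity solution of
\begin{equation}\label{pde}
 \partial_tu=\sup_{\la\in\La}A_\la u,\qquad u(0)=f.
\end{equation}
One may think of a controller who can switch between the L\'evy processes at any time. We ask what replaces the two classical theorems in this setting, where there is neither a transition kernel nor a Fourier transform.

Our answer is that every obstruction comes from a constant control. If the controller can keep the process in a closed subgroup $H$, then every $H$-periodic supersolution of \eqref{pde} is trivially a solution. We first prove that the largest increments of an arbitrary bounded harmonic function are attained by a solution of this trivial kind (Theorem \ref{thm:CD}). This holds on every abelian Polish group and characterizes the Liouville property. On $\R^d$, for compact convex families, it shows that the Liouville property passes from the linear semigroups to the nonlinear one, even if their L\'evy measures have nothing in common.

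Applied at small scales, the same principle characterizes the validity of scale invariant H\"older estimates (Theorem \ref{thm:tangent}). The result is explicit for self-similar processes (Theorem \ref{thm:stable}). Consider for instance the $G$-heat equation
\begin{equation}\label{gheat}
 \partial_tu=\max_{a\in\Si}\tfrac12\tr(a\nabla^2u),
\end{equation}
where $\Si$ is an arbitrary compact convex set of positive semidefinite matrices. We prove:
\begin{quote}
\emph{The semigroup of \eqref{gheat} is strong Feller if and only if, for every $a\in\Si$, the range of $a$ is reached with positive upper probability from every starting point.}
\end{quote}
In this case solutions are H\"older continuous, also locally. The critical exponent is the infimum of the degrees of the nonnegative homogeneous functions which are subharmonic for all $a\in\Si$ and constant along the range of one of them. For example, let the controller run a Brownian motion in a subspace of his choice. If all $k$-planes of $\R^d$ are allowed, the exponent is $1$. For the special Lagrangian planes in $\C^n$ it is $\frac{n-2}{n-1}$, and for the complex lines there is no regularization. Finally, for finite families on an arbitrary group we obtain a criterion which needs no scaling at all (Theorem \ref{thm:finite}).

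Nonlinear L\'evy processes go back to Peng's $G$-Brownian motion \cite{Peng} and to Hu and Peng \cite{HP}. For their construction and representation we refer to Neufeld and Nutz \cite{NN}, K\"uhn \cite{K} and Criens and Kupper \cite{CK}, and for nonlinear stable laws to \cite{BM,HJLP}. The known general regularity results rest on the ellipticity of every single operator. This is the case for the theory of Krylov and Safonov \cite{KS} and its nonlocal versions \cite{CS,FR}, for the H\"older estimates of Ishii and Lions \cite{IL} and Barles et al.~\cite{BCI}, and for the strong Feller property proved by Criens and Niemann \cite{CN}. Degenerate equations have been treated under special structure conditions, see Trudinger \cite{T} for Hessian equations and Birindelli et al.~\cite{BGI} for truncated Laplacians. Harvey and Lawson \cite{HL2} obtain H\"older estimates from a one-sided inequality when the Riesz characteristic is less than $2$. We are not aware of an earlier necessary and sufficient condition for solutions.

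Our extremal argument is a one-sided version of the arguments of Choquet and Deny \cite{CD} and of Doob, Snell and Williamson \cite{DSW}. It works because, by convexity, a single optimal control at $x$ serves for all increments $u(x+z)-u(x)$ at once. The passage from a Liouville theorem to an estimate by blow-up follows Simon \cite{Si}, and was used for linear stable operators by Ros-Oton and Serra \cite{RS}. The proof for finite families is motivated by the view of bandit problems as multiparameter processes, see Mandelbaum \cite{Ma}.

Section \ref{sec:main} contains the notation and the statements, and Section \ref{sec:ex} the examples. The Choquet--Deny theorem is proved in Section \ref{sec:CD}, the regularity results in Section \ref{sec:blow}, and the result on finite families in Section \ref{sec:finite}.

\section{Main results}\label{sec:main}

Let $G$ be an abelian group with a complete, separable and translation invariant metric, and let $\BUC(G)$ be the space of bounded uniformly continuous functions $G\to\R$. We write $f_x:=f(x+\,\cdot\,)$. As in \cite[Definition 2.1]{DKN}, a \emph{convex Markovian convolution semigroup} is a strongly continuous semigroup $(\Sg(t))_{t\ge0}$ of monotone, convex and constant preserving maps on $\BUC(G)$ which commute with translations and with increasing pointwise limits in $\BUC(G)$. It is \emph{continuous from above} if the maps also commute with decreasing pointwise limits. Each $\Sg(t)$ commutes with the addition of constants and is a contraction for $\|\cdot\|_\infty$.

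\begin{definition}
\begin{enumerate}[a)]
\item A function $u\in\BUC(G)$ is \emph{superharmonic} if $\Sg(t)u\le u$ for all $t\ge0$, and \emph{harmonic} if equality holds. The semigroup has the \emph{Liouville property} if all harmonic functions are constant.
\item A closed subgroup $H\subset G$ is \emph{viable} if $(\Sg(t)f)(0)\ge\inf_Hf$ for all $t\ge0$ and $f\in\BUC(G)$.
\item A function $u$ is \emph{$H$-periodic} if $u_y=u$ for all $y\in H$.
\end{enumerate}
\end{definition}

If $H$ is viable, then every $H$-periodic superharmonic function $u$ is harmonic, since $(\Sg(t)u)(x)\ge\inf_Hu_x=u(x)$. These special harmonic functions control all others.

\begin{theorem}\label{thm:CD}
Let $(\Sg(t))_{t\ge0}$ be a convex Markovian convolution semigroup which is continuous from above. Let $u$ be harmonic and $z\in G$. Then there are a viable subgroup $H$ and an $H$-periodic harmonic function $h$ such that $h$ is a pointwise limit of functions $u_{x_n}-u(x_n)$ and
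\[
 h(0)-h(z)=\sup_{x\in G}\big(u(x)-u(x+z)\big).
\]
In particular, the Liouville property holds if and only if, for every viable subgroup $H$, all $H$-periodic superharmonic functions are constant. Moreover, every harmonic function is periodic with respect to the intersection of all viable subgroups.
\end{theorem}

For a linear semigroup the last sentence is the theorem of Choquet and Deny.

We now turn to $G=\R^d$ and index L\'evy processes by their symbols. For a symbol $\psi$ we denote by $A_\psi$, $S_\psi(t)$ and $\mu^\psi_t$ the generator, the semigroup and the law at time $t$. Symbols carry the metrizable topology of locally uniform convergence. A set of symbols is relatively compact if and only if it is equicontinuous at $0$, and also if and only if its L\'evy triplets $(b,a,\nu)$ satisfy
\begin{equation}\label{tight}
 \sup\Big(|b|+\tr a+\int1\wedge|y|^2\dd\nu(y)\Big)<\infty\quad\text{and}\quad\lim_{R\to\infty}\sup\nu(|y|>R)=0.
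\end{equation}
Let $\La$ be such a set. Put $J_tf:=\sup_{\psi\in\La}S_\psi(t)f$ and
\begin{equation}\label{nisio}
 \Sg(t)f:=\sup_\pi J_\pi f,\qquad J_\pi:=J_{t_1-t_0}\cdots J_{t_m-t_{m-1}},
\end{equation}
where $\pi=\{0=t_0<\dots<t_m=t\}$ runs through the partitions of $[0,t]$. By \cite[Theorem 2.5, Proposition 2.8, Example 3.2]{DKN}, this \emph{Nisio semigroup} is a sublinear Markovian convolution semigroup which is continuous from above, and $\Sg(t)f$ is a viscosity solution of \eqref{pde}. It is the smallest monotone semigroup above all $S_\psi$. Since the $S_\psi$ commute, it does not change if $\La$ is replaced by its closed convex hull. We may therefore assume that \emph{$\La$ is compact and convex}.

Let $\MM_t$ be the set of probability measures $\mu$ with $\int f\dd\mu\le(\Sg(t)f)(0)$ for all $f\in\BUC(\R^d)$. Then
\begin{equation}\label{dual}
 (\Sg(t)f)(x)=\sup_{\mu\in\MM_t}\int f_x\dd\mu
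\end{equation}
on $\BUC(\R^d)$, and we use \eqref{dual} as a definition for bounded Borel functions $f$. The semigroup is \emph{strong Feller} if $\Sg(t)f$ is continuous for all such $f$ and all $t>0$.

For $B\subset\R^n$ let $B^\perp:=\{\xi: e^{i\xi\cdot y}=1\text{ for all }y\in B\}$. Recall that $H^{\perp\perp}=H$ for closed subgroups $H$. The groups
\[
 G_\psi:=\{\xi:\psi(\xi)=0\}^\perp,\qquad \Ga_\psi:=\{(\tau,\xi):i\tau+\psi(\xi)=0\}^\perp
\]
are the smallest closed subgroups of $\R^d$ and $\R\times\R^d$ which carry the L\'evy process $X_t$ with symbol $\psi$ and the space-time process $(-t,X_t)$, respectively.

\begin{corollary}\label{cor:Rd}
Let $\La$ be a compact convex set of symbols on $\R^d$.
\begin{enumerate}[a)]
\item The Liouville property fails if and only if there is a nonconstant $u\in\BUC(\R^d)$ which satisfies $S_\psi(t)u\le u$ for all $\psi\in\La$ and $t\ge0$, and is $G_\psi$-periodic for one $\psi\in\La$.
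\item If no $\psi\in\La$ has a zero outside the origin, the Liouville property holds.
\item If $\re\psi(\xi)>0$ for all $\psi\in\La$ and $\xi\ne0$, then $\|\Sg(t)f-\Sg(t)f_z\|_\infty\to0$ as $t\to\infty$ for all $f\in\BUC(\R^d)$ and $z\in\R^d$.
\end{enumerate}
\end{corollary}

Next we consider small scales. Let $\al\in(0,2]$ and assume that, for some $\kappa>0$,
\begin{equation}\label{upper}
 |\psi(\xi)|\le\kappa(1+|\xi|^\al)\quad\text{for all }\psi\in\La,\ \xi\in\R^d.
\end{equation}
This is always true for $\al=2$. No lower bound is assumed. We write $[f]_\be:=\sup_{x\neq y}|f(x)-f(y)|/|x-y|^\be$ and ask for the estimate
\begin{equation}\label{holder}
 [\Sg(t)f]_\be\le Ct^{-\be/\al}\|f\|_\infty\quad\text{for all }t\in(0,1]\text{ and all bounded Borel }f.
\end{equation}
For $r\in(0,1]$ let $\La_r:=\{r^\al\psi(\,\cdot\,/r):\psi\in\La\}$. A compact set $\La_0$ of symbols is a \emph{tangent family} if $\La_{r_n}\to\La_0$ in the Hausdorff distance for some $r_n\to0$. By \eqref{upper}, the union of the sets $\La_r$ is equicontinuous at $0$, so every null sequence has a subsequence along which such a limit exists. Tangent families are convex, and their elements satisfy $|\psi(\xi)|\le\kappa|\xi|^\al$.

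\begin{definition}\label{def:deg}
Let $0<\be<\al\wedge1$. A function $w\colon\R\times\R^d\to\R$ is a \emph{degenerate solution of order $\be$} for the tangent family $\La_0$ if
\begin{enumerate}[(i)]
\item $|w(t,x)-w(s,y)|\le C\big(|x-y|^\be+|t-s|^{\be/\al}\big)$ for some constant $C$,
\item $S_\psi(s)w(t-s)\le w(t)$ for all $\psi\in\La_0$, $t\in\R$ and $s\ge0$,
\item $w$ is $\Ga_\psi$-periodic for at least one $\psi\in\La_0$.
\end{enumerate}
\end{definition}

Note that this definition involves only the linear semigroups.

\begin{theorem}\label{thm:tangent}
Let $\La$ be a compact convex set of symbols which satisfies \eqref{upper}.
\begin{enumerate}[a)]
\item Let $0<\be<\al\wedge1$. If all degenerate solutions of order $\be$ of all tangent families are constant, then \eqref{holder} holds.
\item If \eqref{holder} holds with an exponent $\ga\in(0,1]$, then all degenerate solutions of order $\be<\frac{\al\ga}{\al+\ga}$ of all tangent families are constant.
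\end{enumerate}
Hence \eqref{holder} holds for some exponent if and only if the condition in a) holds for some order.
\end{theorem}

We call $\La$ \emph{$\al$-stable} if $\psi(r\xi)=r^\al\psi(\xi)$ for all $\psi\in\La$ and $r>0$, and if in the case $\al=1$ all $\psi\in\La$ are real. Then $G_\psi$ is a linear subspace, which we denote by $V_\psi$. The case $\al=2$ is the $G$-heat equation \eqref{gheat}, where $V_\psi$ is the range of the covariance matrix. For a subspace $V$ and $0<\be<\al\wedge1$, let $\CC_\be(V)$ be the set of all $V$-periodic functions $\phi\colon\R^d\to[0,\infty)$ with $0<[\phi]_\be<\infty$ such that
\[
 \phi(rx)=r^\be\phi(x)\quad\text{and}\quad S_\psi(t)\phi\ge\phi\qquad\text{for all }x\in\R^d,\ r,t>0,\ \psi\in\La.
\]
With the convention $\inf\emptyset:=\al\wedge1$, we define
\[
 \be_*:=\inf\big\{\be\in(0,\al\wedge1):\CC_\be(V_\psi)\ne\emptyset\text{ for some }\psi\in\La\big\}.
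\]

\begin{theorem}\label{thm:stable}
Let $\al\in(0,2]$ and let $\La$ be compact, convex and $\al$-stable. The following are equivalent:
\begin{enumerate}[(i)]
\item The Nisio semigroup is strong Feller.
\item For all $\psi\in\La$ and $x\in\R^d$ there is $t>0$ with $(\Sg(t)1_{V_\psi})(x)>0$.
\item $\be_*>0$.
\end{enumerate}
Moreover, let $0<\be<\al\wedge1$. If $\be<\be_*$, then \eqref{holder} holds, and it holds for all $t>0$. If $\be>\be_*$, then $[\Sg(1)1_{V_\psi}]_\be=\infty$ for some $\psi\in\La$.
\end{theorem}

For $\al=2$ the result can be localized. Let $Q_r:=[-r^2,0]\times\{|x|\le r\}$.

\begin{corollary}\label{cor:int}
Let $\Si$ be a compact convex set of positive semidefinite matrices with exponent $\be_*$, and let $\Ag u:=\max_{a\in\Si}\frac12\tr(a\nabla^2u)$.
\begin{enumerate}[a)]
\item Let $0<\be<\be_*$ and $K\ge0$. If $u\in C(Q_1)$ satisfies $-K\le\partial_tu-\Ag u\le K$ in the viscosity sense in the interior of $Q_1$, then
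\[
 |u(t,x)-u(s,y)|\le C\big(\|u\|_\infty+K\big)\big(|x-y|+|t-s|^{1/2}\big)^\be
\]
on $Q_{1/2}$, where $C$ depends only on $\Si$ and $\be$.
\item If $\be_*<\be\le1$, then $\Ag u=0$ has a continuous viscosity solution on $\R^d$ which is not $\be$-H\"older continuous at $0$. If $\be_*=0$, the continuous solutions which are bounded by $1$ on the unit ball have no common modulus of continuity at $0$.
\end{enumerate}
\end{corollary}

Finally, let $G$ be arbitrary again, and let $S_1,\dots,S_m$ be linear Markovian convolution semigroups with laws $\mu^j_t$. Their resolvents commute, so the intersection of the domains of their generators is dense. Hence \eqref{nisio} defines a Nisio semigroup by \cite[Theorem 2.5]{DKN}. With suprema over all $f\in\BUC(G)$ with $0\le f\le1$, put
\[
 \om(t,z):=\sup_f\big((\Sg(t)f)(0)-(\Sg(t)f)(z)\big),\qquad
 \om_j(t,z):=\sup_f\big((S_j(t)f)(0)-(\Sg(t)f)(z)\big).
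\]
Thus $\om_j(t,z)$ measures how well a controller who starts at $z$ can imitate the $j$-th uncontrolled process. It is at most $\sup_B|\mu^j_t(B)-\mu^j_t(B-z)|$.

\begin{theorem}\label{thm:finite}
For all $0<s<t$ and $z\in G$,
\[
 \max_j\om_j(t,z)\le\om(t,z)\le\frac{ms}{t-s}+\max_j\om_j(s,z).
\]
Hence $\lim_{z\to0}\om(t,z)=0$ for all $t>0$ if and only if the same holds for every $\om_j$. In particular, the Nisio semigroup of finitely many strong Feller L\'evy processes on $\R^d$ is strong Feller.
\end{theorem}

\begin{remark}
We do not decide whether \eqref{holder} holds at the endpoint $\be=\be_*$. For infinite families which are not stable, Theorem \ref{thm:tangent} characterizes the estimate \eqref{holder}, but not the weaker strong Feller property.
\end{remark}

\section{Examples}\label{sec:ex}

In the first three examples $\al=2$, and Gaussian symbols are identified with covariance matrices. The inequalities in the definition of $\CC_\be(V)$ then say that $\tr(a\nabla^2\phi)\ge0$ in the sense of distributions for all $a\in\Si$. We denote by $P$ the orthogonal projection onto $V^\perp$. If $\Si$ is the convex hull of a compact set, only the matrices in this set are needed to compute $\be_*$, because $\CC_\be(V)$ decreases when $V$ increases.

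\begin{example}[Rotation invariant $G$-Brownian motion]
Let $0\notin\Si$ and $O\Si O^T=\Si$ for all orthogonal matrices $O$. Let $V\neq\R^d$ be the range of some $a\in\Si$, and take unit vectors $v\in V$ and $e\in V^\perp$. If $O$ is the reflection which exchanges $v$ and $e$, then $POaO^TP=(v\cdot av)\,e\otimes e$ and $v\cdot av>0$. Hence every $\phi\in\CC_\be(V)$ is convex along all lines in $V^\perp$. This is impossible for a nonzero nonnegative function of degree $\be<1$, so that $\be_*=1$.

Thus these equations regularize up to every exponent less than $1$, however degenerate they are. An example is the sum of the $k$ largest eigenvalues of $\nabla^2u$, for any $k\in\{1,\dots,d\}$.
\end{example}

\begin{example}[Intermediate exponents]
Suppose that $\dim V^\perp\ge2$, and that a compact group of orthogonal matrices preserves $\Si$ and $V$ and acts transitively on the unit sphere of $V^\perp$. By averaging, $\CC_\be(V)\ne\emptyset$ if and only if $|Px|^\be$ belongs to $\CC_\be(V)$. Differentiating, we see that this means
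\begin{equation}\label{ratio}
 \tr(PaP)\ge(2-\be)\|PaP\|\quad\text{for all }a\in\Si,
\end{equation}
where $\|\cdot\|$ is the operator norm.

a) Let $d\ge2$ and $0<q\le1$, and let $\Si$ be the convex hull of $0$ and $\{a:qI\le a\le I\}$. Taking $V=\{0\}$ gives $\be_*=(1-(d-1)q)^+$. So every exponent in $[0,1)$ occurs.

b) Let $n\ge2$, and let $\Si$ be the convex hull of the orthogonal projections onto the complex lines of $\C^n$. The stationary equation is then the homogeneous complex Monge--Amp\`ere equation for $-u$. Every eigenvalue of $PaP$ has even real multiplicity. Hence $\be_*=0$, and the semigroup is not strong Feller.

c) Let $n\ge2$, and take instead the projections onto the special Lagrangian planes $U\R^n$, $U\in SU(n)$, cf.~\cite{HL1}. We may assume that $V=\R^n$, and we use the group $SO(n)$. Up to this group, the planes are $\mathrm{diag}(e^{i\vartheta_1},\dots,e^{i\vartheta_n})\R^n$ with $\sum_j\vartheta_j\in\pi\Z$, and $PaP$ has the eigenvalues $\sin^2\vartheta_j$ on $V^\perp$. We have
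\[
 \sin^2\vartheta_1\le\Big(\sum_{j\ge2}|\sin\vartheta_j|\Big)^2\le(n-1)\sum_{j\ge2}\sin^2\vartheta_j.
\]
The choice $\vartheta=(-(n-1)\ep,\ep,\dots,\ep)$ with $\ep\to0$ shows that the constant is sharp. By \eqref{ratio}, $\be_*=\frac{n-2}{n-1}$. In particular, there are interior H\"older estimates if and only if $n\ge3$.
\end{example}

\begin{example}[Uncertain drift and jumps]
Consider any set of L\'evy triplets $(b,a,\nu)$ which satisfies \eqref{tight} and
\[
 \lim_{\ep\searrow0}\sup\int_{|y|\le\ep}|y|^2\dd\nu(y)=0.
\]
This includes the sets for which \eqref{pde} is solved in \cite{NN}. Let $\Si$ be the closed convex hull of the matrices $a$. Splitting the jump integral at $|y|=\ep$ shows that $r^2\psi(\xi/r)\to\frac12\xi\cdot a\xi$ as $r\to0$, uniformly in the triplet and locally uniformly in $\xi$. So $\Si$ is the only tangent family for $\al=2$. By Theorem \ref{thm:tangent} and Lemma \ref{lem:hom} below, \eqref{holder} holds for some $\be>0$ if and only if the $G$-Brownian motion of $\Si$ satisfies condition (ii) of Theorem \ref{thm:stable}. It then holds for all $\be$ below the exponent of $\Si$.
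\end{example}

\begin{example}[Stable jumps along the axes]
Let $d=2$ and $\al<2$, and let $\La$ be the convex hull of $|\xi_1|^\al$ and $|\xi_2|^\al$. If $V$ is an axis, the elements of $\CC_\be(V)$ depend on one variable, and they may be symmetrized. For $0<\be<\al\wedge1$, one has on the real line
\[
 -(-\Delta)^{\al/2}|x|^\be=c\,|x|^{\be-\al},\quad x\neq0,
\]
where $c$ has the sign of $\be-\al+1$. Hence $\be_*=(\al-1)^+$, and the semigroup is strong Feller if and only if $\al>1$.
\end{example}

\begin{example}[Convexity is needed]
Let $G=\Z/7\Z$ and $E=\{0,1,3\}$. The Isaacs operator
\[
 (\mathcal Bu)(x):=\max_{i\in E}\ \min_{j\in E\setminus\{i\}}\big(u(x+j-i)-u(x)\big)
\]
generates a monotone and translation invariant semigroup. The linear operators in its definition and all their convex combinations generate irreducible random walks. Since $E\cap(E+z)$ has exactly one element for $z\ne0$, we nevertheless have $\mathcal B1_E=0$. So the Liouville property does not pass from the linear semigroups to a nonconvex one.
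\end{example}

\section{Proof of Theorem \ref{thm:CD}}\label{sec:CD}

For a function $w$ on an abelian group, put $\theta_yw:=w_y-w(y)$. The following lemma is the common core of Theorems \ref{thm:CD} and \ref{thm:tangent}.

\begin{lemma}\label{lem:ext}
Let $K$ be a nonempty uniformly equicontinuous set of functions $G\to\R$ which vanish at $0$. Assume that $K$ is compact for pointwise convergence, and that $\theta_yv\in K$ and $v(ny)/n\to0$ as $n\to\infty$ for all $v\in K$ and $y\in G$. Then, for every $z\in G$, there is $w\in K$ with $w(z)=\min_{v\in K}v(z)$ and the following property. Every Borel probability measure $\mu$ with
\begin{equation}\label{subbar}
 w(x)\ge\int(\theta_yw)(x)\dd\mu(y)\quad\text{for all }x\in G
\end{equation}
is concentrated on the closed subgroup $H:=\{y:w_y=w\}$.
\end{lemma}

\begin{proof}
Let $(z_n)_{n\ge1}$ be dense in $G$ with $z_1=z$. Put $K_0:=K$, and let $K_n$ be the set of minimizers of $v\mapsto v(z_n)$ in $K_{n-1}$. These sets are compact and nonempty. All elements of their intersection agree on a dense set, so the intersection consists of a single function $w$.

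Let $\mu$ satisfy \eqref{subbar}. We claim that $\theta_yw\in K_n$ for $\mu$-almost all $y$. This is clear for $n=0$. If it holds for $n-1$, then $(\theta_yw)(z_n)\ge w(z_n)$ almost surely. By \eqref{subbar} with $x=z_n$, equality holds almost surely, which proves the claim.

It follows that $\theta_yw=w$ for almost all $y$. For such $y$ we get $w(ny)=nw(y)$ for all $n\ge1$. Therefore $w(y)=0$ and $y\in H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CD}]
We begin with two consequences of the continuity from above. First, let $(f_n)$ be bounded and uniformly equicontinuous with pointwise limit $f$. The functions $\sup_{k\ge n}f_k$ and $\inf_{k\ge n}f_k$ lie in $\BUC(G)$ and converge monotonically to $f$. Hence $\Sg(t)f_n\to\Sg(t)f$ pointwise.

Second, for $f\in\BUC(G)$ and $t\ge0$ there is a probability measure $\mu$ with
\begin{equation}\label{subgrad}
 (\Sg(t)g)(0)\ge(\Sg(t)f)(0)+\int(g-f)\dd\mu\quad\text{for all }g\in\BUC(G).
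\end{equation}
Indeed, the continuous convex functional $(\Sg(t)\,\cdot\,)(0)$ has a subgradient $\ell$ at $f$. It is positive and satisfies $\ell(1)=1$. If $g_n\searrow0$, then
\[
 \ell(g_n)\le(\Sg(t)(f+g_n))(0)-(\Sg(t)f)(0)\to0,
\]
so that the Daniell--Stone theorem applies.

Let $K$ be the pointwise closure of $\{\theta_xu:x\in G\}$. It is uniformly bounded and metrizable, and it satisfies the assumptions of Lemma \ref{lem:ext}. By the first observation, its elements are harmonic. Let $h$ be the function given by the lemma and $H$ its group of periods. Then $h(0)=0$ and $h(z)=\inf_x(u(x+z)-u(x))$.

To see that $H$ is viable, fix $t\ge0$ and choose $\mu$ as in \eqref{subgrad} for $f=h$. Taking $g=h_x$ gives
\[
 h(x)\ge\int\big(h(x+y)-h(y)\big)\dd\mu(y)\quad\text{for all }x\in G.
\]
Hence $\mu(H)=1$. Since $h$ vanishes on $H$, \eqref{subgrad} now yields $(\Sg(t)g)(0)\ge\int g\dd\mu\ge\inf_Hg$ for all $g\in\BUC(G)$.

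If $u$ is not constant, $z$ can be chosen such that $h$ is not constant. This proves the characterization of the Liouville property. If $z$ lies in all viable subgroups, then $h(z)=h(0)$ and therefore $u\le u_z$. The same holds for $-z$, so that $u=u_z$.
\end{proof}

Now let $G=\R^d$, let $\La$ be compact and convex, and put $\Ag f:=\sup_{\psi\in\La}A_\psi f$. By sublinearity, the measure in \eqref{subgrad} lies in $\MM_t$ and attains the supremum in \eqref{dual} for $x=0$. Clearly $\mu^\psi_t\in\MM_t$ for all $\psi\in\La$. For smooth $f$ which is bounded together with its derivatives, \cite[Lemmas 5.3 and 5.8]{DKN} give
\begin{equation}\label{dkn}
 \|\Sg(t)f-f\|_\infty\le t\sup_{\psi\in\La}\|A_\psi f\|_\infty\quad\text{and}\quad\Sg(t)f-f\le\int_0^t\Sg(s)\Ag f\dd s.
\end{equation}
By a \emph{trigonometric polynomial} we mean a finite sum $p(x)=\re\sum_kc_ke^{i\xi_k\cdot x}$ with $c_k\in\C$. Note that $(A_\psi p)(x)=-\re\sum_kc_k\psi(\xi_k)e^{i\xi_k\cdot x}$.

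\begin{lemma}\label{lem:basic}
\begin{enumerate}[a)]
\item For $\mu\in\MM_t$ and $R>0$,
\begin{equation}\label{tail}
 \int1\wedge\frac{|y|^2}{R^2}\dd\mu(y)\le C_d\,t\sup_{\psi\in\La}\sup_{|\xi|\le1/R}|\psi(\xi)|.
\end{equation}
In particular, $\MM_t$ is weakly compact.
\item For $\mu\in\MM_t$ and a trigonometric polynomial $p$,
\begin{equation}\label{expand}
 \int p\dd\mu\le p(0)+t(\Ag p)(0)+Ct^{3/2},
\end{equation}
where $C$ depends only on $p$ and on a bound for $\sup_{\psi,\xi}|\psi(\xi)|/(1+|\xi|^2)$.
\item Let $\Xi\subset\R\times\R^d$. Suppose that
\[
 \re\sum_kc_ki\tau_k\le\sup_{\psi\in\La}\Big(-\re\sum_kc_k\psi(\xi_k)\Big)
\]
for all finite families $(\tau_k,\xi_k)\in\Xi$ and $c_k\in\C$. Then there is $\psi\in\La$ such that $i\tau+\psi(\xi)=0$ for all $(\tau,\xi)\in\Xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) By \eqref{dkn}, $\int(1-\cos(\xi\cdot y))\dd\mu(y)\le t\sup_\psi|\psi(\xi)|$. Averaging over $|\xi|\le1/R$ gives \eqref{tail}. Thus the weakly closed set $\MM_t$ is tight.

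b) The function $\Ag p$ is bounded and Lipschitz, and $\int1\wedge|y|\dd\mu'\le C\sqrt s$ for $\mu'\in\MM_s$ by a). Hence $(\Sg(s)\Ag p)(0)\le(\Ag p)(0)+C\sqrt s$. Now use \eqref{dkn}.

c) For a finite family, the set $\{(-\psi(\xi_k))_k:\psi\in\La\}$ is compact and convex. By the separation theorem it contains $(i\tau_k)_k$. The claim follows from the finite intersection property of the compact set $\La$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Rd}]
Every $G_\psi$ with $\psi\in\La$ is viable, since it carries $\mu_t^\psi\in\MM_t$. Conversely, let $H$ be viable. A trigonometric polynomial $p$ with frequencies in $H^\perp$ is constant on $H$. Hence $(\Sg(t)p)(0)\ge p(0)$, and \eqref{expand} gives $(\Ag p)(0)\ge0$. By Lemma \ref{lem:basic} c) with $\Xi=\{0\}\times H^\perp$, some $\psi\in\La$ vanishes on $H^\perp$. This means that $G_\psi\subset H$.

By \eqref{nisio}, a function $u$ is superharmonic if and only if $S_\psi(t)u\le u$ for all $\psi$ and $t$. So a) follows from Theorem \ref{thm:CD}, and b) is a special case.

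Suppose that c) fails. Then there are $t_n\to\infty$ and points $x_n$ such that the bounded and uniformly equicontinuous functions $(t,x)\mapsto(\Sg(t_n+t)f)(x_n+x)$ converge pointwise to a nonconstant $u\in\BUC(\R\times\R^d)$. It satisfies $u(t)=\Sg(s)u(t-s)$ for all $s\ge0$. Thus $u$ is harmonic for the Nisio semigroup of the symbols $(\tau,\xi)\mapsto i\tau+\psi(\xi)$. This contradicts b).
\end{proof}

\section{Blow-up limits and the proofs of Theorems \ref{thm:tangent} and \ref{thm:stable}}\label{sec:blow}

We denote by $\|\cdot\|_{\rm TV}$ the total variation norm. By the next lemma it suffices to prove \eqref{holder} on $\BUC(\R^d)$.

\begin{lemma}\label{lem:minimax}
Suppose that $(\Sg(t)f)(0)-(\Sg(t)f)(z)\le\eta\|f\|_\infty$ for all $f\in\BUC(\R^d)$. Then for every $\mu\in\MM_t$ there is $\mu'\in\MM_t$ with $\|\mu-\de_z*\mu'\|_{\rm TV}\le\eta$. In particular, the inequality extends to bounded Borel functions.
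\end{lemma}

\begin{proof}
Consider $\int f\dd\mu-\int f_z\dd\mu'$ for $f$ in the unit ball of $\BUC(\R^d)$ and $\mu'$ in the compact convex set $\MM_t$. This expression is affine and continuous in each variable. For every $f$, its minimum over $\mu'$ is at most $\eta$. By the minimax theorem \cite{Sion}, there is one $\mu'$ for which it is at most $\eta$ for all $f$.
\end{proof}

Assume \eqref{upper}. Let $\Sg_r$ and $\MM^r_t$ be the Nisio semigroup and the sets of laws which belong to $\La_r$. By \eqref{nisio},
\[
 (\Sg_r(t)f)(x)=\big(\Sg(r^\al t)f(\,\cdot\,/r)\big)(rx).
\]
For $\mu\in\MM^r_t$, \eqref{tail} gives
\begin{equation}\label{tail2}
 \mu(|y|>R)\le Ct\,(r^\al+R^{-\al}).
\end{equation}
Integrating over $R\le1/r$, we obtain
\begin{equation}\label{moment}
 \int\big(|y|\wedge r^{-1}\big)^\ga\dd\mu(y)\le C_\ga t^{\ga/\al}\quad\text{for }0<\ga<\al.
\end{equation}
The constants do not depend on $r\in(0,1]$. The same is true for the constant in \eqref{expand}.

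\begin{proof}[Proof of Theorem \ref{thm:tangent} a)]
Let $\|f\|_\be:=\max\{\|f\|_\infty,[f]_\be\}$. Since $\Sg(t)$ is a contraction which commutes with translations, it increases neither $\|f\|_\be$ nor $\|f-f_z\|_\infty$. We claim that there are $T\geq1$ and $r_0>0$ such that
\begin{equation}\label{contract}
 \|\Sg(t)f-\Sg(t)f_z\|_\infty\le\tfrac14|z|^\be\|f\|_\be\quad\text{whenever }|z|\le r_0\text{ and }t\ge T|z|^\al.
\end{equation}

\emph{Step 1: The blow-up limit.} Suppose that the claim is false. After translating, we find $f_n$ with $\|f_n\|_\be\le1$ and $z_n$ with $0<r_n:=|z_n|\le1/n$ such that the functions
\[
 u_n(t,x):=r_n^{-\be}\big(\Sg((n+t)r_n^\al)f_n\big)(r_nx),\quad t\ge-n,
\]
satisfy $u_n(0,z_n/r_n)-u_n(0,0)<-\frac14$. We have $u_n(t)=\Sg_{r_n}(s)u_n(t-s)$, and \eqref{moment} gives
\begin{equation}\label{equi}
 |u_n(t,x)-u_n(s,y)|\le2\big(|x-y|\wedge r_n^{-1}\big)^\be+C|t-s|^{\be/\al}.
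\end{equation}
Along a subsequence, $\La_{r_n}$ converges to a tangent family $\La_0$, the vectors $z_n/r_n$ converge to some $z$, and $u_n-u_n(0,0)$ converges locally uniformly to a function $u$ on $\R\times\R^d$. This function satisfies (i) in Definition \ref{def:deg} and $u(0,z)\le-\frac14$.

Let $K$ be the pointwise closure of $\{\theta_Zu:Z\in\R\times\R^d\}$. Since $\be<\al\wedge1$, the elements of $K$ grow sublinearly, and Lemma \ref{lem:ext} applies on the group $\R\times\R^d$. Let $w$ be the function which it yields for the point $(0,z)$, and let $H$ be its group of periods. Then $w(0,0)=0$ and $w(0,z)\le-\frac14$. We show that $w$ is a degenerate solution for $\La_0$, which is a contradiction.

\emph{Step 2: Passing to the limit.} By a diagonal argument, and after passing to a further subsequence, $w$ is the locally uniform limit of functions $w_n=\theta_{Z_n}u_n$ whose domains exhaust $\R\times\R^d$. They satisfy \eqref{equi} and $w_n(t)=\Sg_{r_n}(s)w_n(t-s)$.

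Fix $s>0$. By \eqref{tail2}, every sequence $\mu_n\in\MM_s^{r_n}$ is tight. Suppose that $\mu_n\to\mu$ weakly along a subsequence. By \eqref{equi}, and by \eqref{moment} with some $\ga\in(\be,\al)$, we have uniform integrability, so that
\[
 \int w_n(t-s,x+y)\dd\mu_n(y)\to\int w(t-s,x+y)\dd\mu(y).
\]
It follows that
\begin{equation}\label{super}
 w(t,x)\ge\int w(t-s,x+y)\dd\mu(y)\quad\text{for all }(t,x).
\end{equation}
Every $\psi\in\La_0$ is a limit of symbols $\psi_n\in\La_{r_n}$. The choice $\mu_n=\mu_s^{\psi_n}$ therefore proves (ii) in Definition \ref{def:deg}.

\emph{Step 3: Periodicity.} Now choose $\mu_n\in\MM^{r_n}_s$ optimal at the origin, that is, $\int w_n(-s,y)\dd\mu_n(y)=w_n(0,0)=0$. A limit point $\mu$ satisfies \eqref{super} and $\int w(-s,y)\dd\mu(y)=0$. Hence
\[
 w\ge\int\theta_{(-s,y)}w\dd\mu(y).
\]
By Lemma \ref{lem:ext}, $(-s,y)\in H$ for $\mu$-almost all $y$. Consequently $\int e^{i\xi\cdot y}\dd\mu(y)=e^{is\tau}$ for all $(\tau,\xi)\in H^\perp$.

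Take finitely many $(\tau_k,\xi_k)\in H^\perp$ and $c_k\in\C$. We apply \eqref{expand} to $\La_{r_n}$ and $\mu_n$, and let $n\to\infty$. This gives
\[
 \re\sum_kc_k\big(e^{is\tau_k}-1\big)\le s\sup_{\psi\in\La_0}\Big(-\re\sum_kc_k\psi(\xi_k)\Big)+Cs^{3/2}
\]
for every $s>0$. Divide by $s$ and let $s\searrow0$. By Lemma \ref{lem:basic} c), there is $\psi\in\La_0$ with $i\tau+\psi(\xi)=0$ on $H^\perp$. Thus $\Ga_\psi\subset H$. This proves (iii) in Definition \ref{def:deg}, and hence \eqref{contract}.

\emph{Step 4: Iteration.} Let $\|f\|_\infty\le1$ and $[f]_\be<\infty$, and put $N(t):=t^{\be/\al}\|\Sg(t)f\|_\be$ for $0<t\le1$. Let $\de:=\min\{r_0,(2T)^{-1/\al}\}$. For $|z|\le\de t^{1/\al}$ we apply \eqref{contract} to $\Sg(t/2)f$ at time $t/2$. For larger $z$ we bound the increment of $\Sg(t)f$ by $2$. Since $2^{\be/\al}\le2$, we get
\[
 N(t)\le\max\big\{\tfrac12N(t/2),\,2\de^{-\be}\big\}.
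\]
As $N$ is bounded, $N\le2\de^{-\be}$. By positive homogeneity and density, \eqref{holder} holds on $\BUC(\R^d)$. Lemma \ref{lem:minimax} completes the proof.
\end{proof}

For the converse we use a standard consequence of the convergence criterion for L\'evy triplets \cite[Theorem 8.7]{Sato} and the Arzel\`a--Ascoli theorem: if $\psi_n\to\psi$, then $\|A_{\psi_n}f-A_\psi f\|_\infty\to0$ uniformly for $f$ in bounded subsets of $C^3_b(\R^d)$.

\begin{proof}[Proof of Theorem \ref{thm:tangent} b)]
Let $w$ be a degenerate solution of order $\be$ for $\La_0=\lim\La_{r_n}$, and let $\psi_0\in\La_0$ be such that $w$ is $\Ga_{\psi_0}$-periodic. Convolution with a compactly supported mollifier preserves these properties. We may thus assume that $w$ is smooth and that all its derivatives of positive order are bounded. The L\'evy measures of $\La_0$ satisfy $\nu(|y|>R)\le CR^{-\al}$. So $A_\psi w$ is bounded, and $\partial_tw\ge A_\psi w$ for all $\psi\in\La_0$.

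Let $\chi_N(v):=N\tanh(v/N)$ and $\varphi_N:=\chi_N(w)$. By Taylor's formula, for $\psi\in\La_0$ with L\'evy measure $\nu$,
\[
 \big|A_\psi\varphi_N-\chi_N'(w)A_\psi w\big|\le\frac CN+C\int_{|y|>1}\min\Big\{\frac{|y|^{2\be}}N,|y|^\be\Big\}\dd\nu(y)\le\ep_N,
\]
where $0<\ep_N\to0$ does not depend on $\psi$. For fixed $N$ and large $n$, it follows that $\partial_t\varphi_N\ge A_\psi\varphi_N-2\ep_N$ for all $\psi\in\La_{r_n}$. By Dynkin's formula and \eqref{nisio}, we get for all $T>0$
\begin{equation}\label{approx}
 \Sg_{r_n}(T)\varphi_N(-T)\le\varphi_N(0)+2\ep_NT.
\end{equation}

Fix $z\in\R^d$ and $T>0$, and choose $\psi_n\in\La_{r_n}$ with $\psi_n\to\psi_0$. The assumed estimate holds for $\Sg_{r_n}$ up to time $r_n^{-\al}$, with the same constant. By Lemma \ref{lem:minimax}, for large $n$ there is $\mu_n\in\MM^{r_n}_T$ with
\[
 \|\mu_T^{\psi_n}-\de_z*\mu_n\|_{\rm TV}\le C|z|^\ga T^{-\ga/\al}.
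\]
Let $\mu$ be a weak limit point of $(\mu_n)$. The same bound holds for $\mu_T^{\psi_0}-\de_z*\mu$. By \eqref{tail2}, both $\mu$ and $\mu_T^{\psi_0}$ give mass at most $CTR^{-\al}$ to $\{|y|>R\}$. Letting first $n\to\infty$ and then $N\to\infty$ in \eqref{approx}, we get $\int w(-T,z+y)\dd\mu(y)\le w(0,z)$. By periodicity, $\int w(-T,y)\dd\mu_T^{\psi_0}(y)=w(0,0)$. Splitting the integral at $|y|=R\geq2|z|$ therefore gives
\begin{align*}
 w(0,0)-w(0,z)&\le\int\big(w(-T,y)-w(-T,0)\big)\dd\big(\mu_T^{\psi_0}-\de_z*\mu\big)(y)\\
 &\le C|z|^\ga R^\be T^{-\ga/\al}+CTR^{\be-\al}.
\end{align*}
Choose $R^\al=T^{1+\ga/\al}$. Since $\be(\al+\ga)<\al\ga$, the right-hand side tends to $0$ as $T\to\infty$. The argument applies to all translates of $w$, so $w$ does not depend on $x$. By periodicity, $w$ is constant.
\end{proof}

From now on $\La$ is $\al$-stable. Then $\La_r=\La$, so that $\La$ is its only tangent family. Letting $r\to0$ in \eqref{moment} gives
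\begin{equation}\label{moment2}
 \int|y|^\ga\dd\mu(y)\le C_\ga t^{\ga/\al}\quad\text{for }\mu\in\MM_t\text{ and }0<\ga<\al.
\end{equation}

\begin{lemma}\label{lem:hom}
A nonconstant degenerate solution of order $\be$ exists if and only if $\CC_\be(V_\psi)\ne\emptyset$ for some $\psi\in\La$.
\end{lemma}

\begin{proof}
Let $\psi\in\La$ and $\re\psi(\xi)=0$. By homogeneity, $\re\psi$ vanishes on $\R\xi$. So the component of the process in the direction $\xi$ is deterministic, and $r\mapsto\psi(r\xi)$ is linear. If $\al\ne1$, this forces $\psi(\xi)=0$. If $\al=1$, the same holds because $\psi$ is real. Hence $\Ga_\psi=\R\times V_\psi$.

Thus $-\phi$ is a degenerate solution for every $\phi\in\CC_\be(V_\psi)$. Conversely, a degenerate solution $w$ is independent of $t$ and $V_\psi$-periodic for some $\psi\in\La$. If it is not constant, we may assume that $w(z)<w(0)$ for some $z$. By stability, each function $v(x)=r^{-\be}(w(0)-w(rx))^+$ satisfies $S_{\psi'}(t)v\ge v$ for all $\psi'\in\La$, and $[v]_\be\le[w]_\be$. The supremum of these functions over $r>0$ belongs to $\CC_\be(V_\psi)$.
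\end{proof}

\begin{lemma}\label{lem:ver}
Let $0<\be<\al\wedge1$, and let $W(s)$, $s\in[0,t]$, be functions with $[W(s)]_\be<\infty$. Assume that $S_\psi(s'-s)W(s')\le W(s)$ for all $\psi\in\La$ and $s\le s'$. Then
\[
 \int W(t,x+y)\dd\mu(y)\le W(0,x)\quad\text{for all }\mu\in\MM_t\text{ and }x\in\R^d.
\]
In particular, $\phi(x)\le\int\phi_x\dd\mu$ for all $\phi\in\CC_\be(V)$ and $\mu\in\MM_t$.
\end{lemma}

\begin{proof}
By \eqref{moment2}, the operators $J_\pi$ act on the functions with finite seminorm $[\,\cdot\,]_\be$. They are monotone, sublinear and continuous from below there. Put $g:=W(t)$, so that $J_\pi g\le W(0)$. The truncation $g_N$ of $g$ at $\pm N$ satisfies $g_N\le g+(|g|-N)^+$. Hence
\[
 \int g_N(x+y)\dd\mu(y)\le\sup_\pi(J_\pi g_N)(x)\le W(0,x)+\sup_{\mu'\in\MM_t}\int\big(|g(x+y)|-N\big)^+\dd\mu'(y).
\]
By \eqref{moment2}, the last term tends to $0$ as $N\to\infty$.
\end{proof}

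\begin{lemma}\label{lem:lower}
Let $\phi\in\CC_\be(V)$ with $\max_{|x|=1}\phi(x)=1$. Then there is $c>0$ such that
\[
 1-(\Sg(1)1_V)(x)\ge c\big(\phi(x)-|x|^2\big)\quad\text{for all }x\in\R^d.
\]
\end{lemma}

\begin{proof}
Let $\rho:=\dist(\,\cdot\,,V)$, and put
\[
 g:=\frac{\rho^2}{1+\rho^2},\qquad F:=(1+\rho^2)^{\be/2}-1,\qquad\iota(\psi):=(A_\psi g)(0).
\]
The numbers $\iota(\psi)$ are nonnegative and bounded on $\La$. On $V$-periodic functions, $A_\psi$ acts as the generator of the projection of the process onto $V^\perp$. If $\al=2$, then $\iota(\psi)$ is the trace of the covariance matrix of this projection. If $\al<2$, the projection is strictly stable, and its generator has the form
\[
 \int\int_0^\infty\big(f(x+r\vartheta)-f(x)-k(r)\,r\vartheta\cdot\nabla f(x)\big)\frac{\mathrm dr}{r^{1+\al}}\dd\sigma(\vartheta).
\]
Here $\sigma$ is a finite measure on the unit sphere of $V^\perp$, and $k$ equals $0$, $1_{(0,1]}$ or $1$ according to whether $\al<1$, $\al=1$ or $\al>1$, see \cite[Section 14]{Sato}. In this case $\iota(\psi)$ is a fixed positive multiple of the mass of $\sigma$. In all cases there is a constant $C_0$, independent of $\psi$, such that
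\[
 |A_\psi F|+|A_\psi g|+|\nabla A_\psi g|\le C_0\,\iota(\psi).
\]
Thus $A_\psi g\ge\iota(\psi)/2$ where $\rho\le1/(2C_0)$. Elsewhere $g$ is bounded away from $0$. So there is $L>0$ such that $A_\psi g+Lg\ge\iota(\psi)/2$ on $\R^d$ for all $\psi\in\La$.

It follows that $W(s):=F-2C_0e^{Ls}g$ satisfies $\partial_sW+A_\psi W\le0$ for $s\ge0$. By Dynkin's formula, Lemma \ref{lem:ver} applies to $W$. Let $\mu\in\MM_1$ and $q:=\mu(\{y:x+y\notin V\})$. Since $0\le g\le1_{V^c}$ and $\phi\le\rho^\be\le1_{V^c}+F$, we obtain
\[
 \phi(x)\le\int\phi_x\dd\mu\le q+\int F_x\dd\mu\le q+F(x)+2C_0e^Lq.
\]
Finally, use $F(x)\le|x|^2$ and take the infimum over $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
For $\be<\be_*$, the estimate \eqref{holder} follows from Lemma \ref{lem:hom} and Theorem \ref{thm:tangent} a). It extends to all $t>0$ by scaling. In particular, (iii) implies (i).

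Let $\be_*<\be<\al\wedge1$. There are $\be'<\be$, $\psi\in\La$ and $\phi\in\CC_{\be'}(V_\psi)$ with $\max_{|x|=1}\phi(x)=1$. Let $z$ be a unit vector with $\phi(z)=1$. We have $(\Sg(1)1_{V_\psi})(0)=1$, since $\mu_1^\psi(V_\psi)=1$. By Lemma \ref{lem:lower},
\[
 (\Sg(1)1_{V_\psi})(0)-(\Sg(1)1_{V_\psi})(rz)\ge c\big(r^{\be'}-r^2\big).
\]
Hence $[\Sg(1)1_{V_\psi}]_\be=\infty$.

Assume (i). Then $\Sg(1)1_{V_\psi}$ is positive near $0$. Since
\[
 (\Sg(t)1_{V_\psi})(x)=(\Sg(1)1_{V_\psi})(t^{-1/\al}x),
\]
this gives (ii).

It remains to show that (ii) fails if $\be_*=0$. In this case there are $\be_n\searrow0$, $\psi_n\in\La$, $\phi_n\in\CC_{\be_n}(V_{\psi_n})$ and unit vectors $z_n$ with $\phi_n(z_n)=\max_{|x|=1}\phi_n(x)=1$. Let $P_n$ be the orthogonal projection onto $V_{\psi_n}^\perp$, so that $\phi_n(x)\le|P_nx|^{\be_n}$. We may assume that $\psi_n\to\psi\in\La$, $z_n\to z$ and $P_n\to P$. Then $\psi(P\xi)=\lim_n\psi_n(P_n\xi)=0$ for all $\xi$. Therefore $P$ vanishes on $V_\psi$.

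Let $t>0$ and $\mu\in\MM_t$. By Lemma \ref{lem:ver},
\[
 0\le\int\frac{|P_n(z_n+y)|^{\be_n}-1}{\be_n}\dd\mu(y).
\]
Since $(v^\be-1)/\be$ increases with $\be$ for every $v\ge0$, the integrands are bounded above by the integrable function $(1+|y|)^{\be_1}/\be_1$. They converge to $\log|P(z+y)|\in[-\infty,\infty)$. By Fatou's lemma,
\[
 \int\log|P(z+y)|\dd\mu(y)\ge0.
\]
In particular, $\mu(V_\psi-z)=0$. Thus $(\Sg(t)1_{V_\psi})(z)=0$ for all $t>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:int}]
a) Choose $\ga\in(\be,\be_*)$ and $\de\in(0,1)$ with $\ga(1-\de)>\be$. Let $r>0$ be small and $s:=r^{2\de}$. After adding a constant, we have $0\le u\le M:=\osc_{Q_1}u$. Extend $u(-s,\,\cdot\,)$ to a function $f\in\BUC(\R^d)$ with $0\le f\le M$. Then $v(t):=\Sg(t+s)f$ is a viscosity solution of \eqref{gheat}. With $L:=\max_{a\in\Si}\|a\|$, the function
\[
 B(t,x):=\sum_{i=1}^d\sum_\pm\exp\Big(\frac{\pm x_i-d^{-1/2}}{\sqrt s}+\frac{L(t+s)}s\Big)
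\]
satisfies $\partial_tB\ge\Ag B$, and $B\ge1$ for $|x|=1$ and $t\ge-s$. Since $\Ag$ is sublinear, the comparison principle \cite[Theorem 8.2]{CIL} gives
\[
 |u-v|\le K(t+s)+MB\quad\text{for }-s\le t\le0\text{ and }|x|\le1.
\]
On $Q_r$ we have $B\le C\exp(-cr^{-\de})$. By Theorem \ref{thm:stable}, $[v(t)]_\ga\le CMs^{-\ga/2}$ for $t\ge-r^2$. Together with \eqref{moment2}, this yields $\osc_{Q_r}v\le CMr^{\ga(1-\de)}$. Hence, for a fixed small $r$ which depends only on $\Si$ and $\be$,
\[
 \osc_{Q_r}u\le r^\be\osc_{Q_1}u+2K.
\]
Parabolic rescaling by a factor $R\le1$ preserves the inequalities and replaces $K$ by $KR^2$. Iterating the last estimate around the points of $Q_{1/2}$ proves a).

b) Let $V$ be the range of $a_0\in\Si$ and $\phi\in\CC_{\be'}(V)$. Every mollification $\tilde\phi$ of $\phi$ satisfies $\tr(a\nabla^2\tilde\phi)\ge0$ for all $a\in\Si$, with equality for $a=a_0$. Thus $\Ag(-\tilde\phi)=0$. By stability under uniform limits, $-\phi$ is a viscosity solution. It is nonzero and homogeneous of degree $\be'$, and $\be'$ can be chosen arbitrarily close to $\be_*$. Both assertions follow once $\phi$ is normalized by $\max_{|x|=1}\phi(x)=1$.
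\end{proof}

\section{Proof of Theorem \ref{thm:finite}}\label{sec:finite}

\begin{proof}
The lower bound holds because $S_j(t)\le\Sg(t)$. For the same reason $\om_j(\,\cdot\,,z)$ is nonincreasing. Indeed, for $0\le f\le1$ and $r\ge0$,
\[
 (S_j(s+r)f)(0)\le\big(\Sg(s)S_j(r)f\big)(z)+\om_j(s,z)\le(\Sg(s+r)f)(z)+\om_j(s,z).
\]

Fix $f\in\BUC(G)$ with $0\le f\le1$, and put $\eta:=\max_j\om_j(s,z)$. Let $N$ be a large power of $2$, $h:=t/N$ and $\ell:=\lceil s/h\rceil<N$. Write $P_j:=S_j(h)$ and $u_n:=J_h^nf$. For $n\ge\ell$ and $0\le k\le\ell$, define
\[
 D^n_{i,k}:=u_n-P_i^ku_{n-k},\qquad L^n:=\sum_{i=1}^m\sum_{k=1}^\ell D^n_{i,k},\qquad v^n:=u_n-\Sg(nh)f_z-\eta.
\]
The function $D^n_{i,k}$ is the loss from using the $i$-th process in the next $k$ steps, and it takes values in $[0,1]$. By the definition of $\eta$ and translation invariance,
\[
 P_j^\ell u_{n-\ell}\le\big(\Sg(\ell h)u_{n-\ell}\big)_z+\eta\le\Sg(nh)f_z+\eta.
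\]
Therefore
\begin{equation}\label{vD}
 v^n\le D^n_{j,\ell}\quad\text{for all }j.
\end{equation}

Fix $n>\ell$ and $x\in G$, and choose $j$ with $u_n(x)=(P_ju_{n-1})(x)$. Since $\Sg(h)\ge P_j$, we have $v^n(x)\le(P_jv^{n-1})(x)$. The operators $P_i$ commute, and $u_{n-k}\ge P_ju_{n-k-1}$. Hence, for $1\le k\le\ell$,
\[
 D^n_{i,k}(x)\le\big(P_jD^{n-1}_{i,k}\big)(x)\quad\text{for }i\ne j,\qquad D^n_{j,k}(x)=\big(P_jD^{n-1}_{j,k-1}\big)(x).
\]
We sum these relations and use $D^{n-1}_{j,0}=0$ and \eqref{vD}. This gives
\[
 L^n(x)\le\big(P_j(L^{n-1}-D^{n-1}_{j,\ell})\big)(x)\le\big(P_j(L^{n-1}-v^{n-1})\big)(x).
\]
So the functions $M^n:=L^n+(n-\ell)v^n$ satisfy $M^n(x)\le(P_jM^{n-1})(x)$. By induction, $M^N\le\sup L^\ell\le m\ell$. Since $L^N\ge0$, we conclude that
\[
 J_h^Nf-\Sg(t)f_z\le\eta+\frac{m\ell}{N-\ell}.
\]
By \cite[Corollary 5.5]{DKN}, $J_h^Nf\to\Sg(t)f$ pointwise as $N\to\infty$. This proves the upper bound. Letting first $z\to0$ and then $s\to0$ gives the equivalence.

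If $G=\R^d$ and the semigroups $S_j$ are strong Feller, then the laws $\mu^j_s$ are absolutely continuous by \cite{Haw}. Hence $\om_j(s,z)\to0$ as $z\to0$, and the last assertion follows from Lemma \ref{lem:minimax}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADEJ} N.~Alibaud, F.~del Teso, J.~Endal, and E.~R. Jakobsen. The Liouville theorem and linear operators satisfying the maximum principle. \emph{J. Math. Pures Appl.}, 142:229--242, 2020.

\bibitem{BCI} G.~Barles, E.~Chasseigne, and C.~Imbert. H\"older continuity of solutions of second-order non-linear elliptic integro-differential equations. \emph{J. Eur. Math. Soc.}, 13:1--26, 2011.

\bibitem{BM} E.~Bayraktar and A.~Munk. An $\alpha$-stable limit theorem under sublinear expectation. \emph{Bernoulli}, 22(4):2548--2578, 2016.

\bibitem{BS} D.~Berger and R.~L. Schilling. On the Liouville and strong Liouville properties for a class of non-local operators. \emph{Math. Scand.}, 128, 2022.

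\bibitem{BGI} I.~Birindelli, G.~Galise, and H.~Ishii. A family of degenerate elliptic operators: maximum principle and its consequences. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 35(2):417--441, 2018.

\bibitem{CS} L.~Caffarelli and L.~Silvestre. Regularity theory for fully nonlinear integro-differential equations. \emph{Comm. Pure Appl. Math.}, 62:597--638, 2009.

\bibitem{CD} G.~Choquet and J.~Deny. Sur l'\'equation de convolution $\mu=\mu*\sigma$. \emph{C. R. Acad. Sci. Paris}, 250:799--801, 1960.

\bibitem{CIL} M.~G. Crandall, H.~Ishii, and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.}, 27(1):1--67, 1992.

\bibitem{CK} D.~Criens and M.~Kupper. Representation theorems for convex expectations and semigroups on path space. arXiv:2503.10572, 2025.

\bibitem{CN} D.~Criens and L.~Niemann. Markov selections and Feller properties of nonlinear diffusions. \emph{Stochastic Process. Appl.}, 173, 2024.

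\bibitem{DKN} R.~Denk, M.~Kupper, and M.~Nendel. A semigroup approach to nonlinear L\'evy processes. \emph{Stochastic Process. Appl.}, 130(3):1616--1642, 2020. arXiv:1710.08130.

\bibitem{DSW} J.~L. Doob, J.~L. Snell, and R.~E. Williamson. Application of boundary theory to sums of independent random variables. In \emph{Contributions to Probability and Statistics}, pages 182--197. Stanford University Press, 1960.

\bibitem{FR} X.~Fern\'andez-Real and X.~Ros-Oton. \emph{Integro-Differential Elliptic Equations}. Birkh\"auser, 2024. arXiv:2411.12455.

\bibitem{HL1} F.~R. Harvey and H.~B. Lawson. An introduction to potential theory in calibrated geometry. \emph{Amer. J. Math.}, 131(4):893--944, 2009.

\bibitem{HL2} F.~R. Harvey and H.~B. Lawson. Tangents to subsolutions: existence and uniqueness, Part I. \emph{Ann. Fac. Sci. Toulouse Math.}, 27(4):777--848, 2018.

\bibitem{Haw} J.~Hawkes. Potential theory of L\'evy processes. \emph{Proc. London Math. Soc.}, 38:335--352, 1979.

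\bibitem{HJLP} M.~Hu, L.~Jiang, G.~Liang, and S.~Peng. A universal robust limit theorem for nonlinear L\'evy processes under sublinear expectation. arXiv:2205.00203, 2022.

\bibitem{HP} M.~Hu and S.~Peng. $G$-L\'evy processes under sublinear expectations. arXiv:0911.3533, 2009.

\bibitem{IL} H.~Ishii and P.-L. Lions. Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. \emph{J. Differential Equations}, 83:26--78, 1990.

\bibitem{KS} N.~V. Krylov and M.~V. Safonov. A property of the solutions of parabolic equations with measurable coefficients. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 44:161--175, 1980.

\bibitem{K} F.~K\"uhn. On infinitesimal generators of sublinear Markov semigroups. arXiv:1909.08324, 2019.

\bibitem{Ma} A.~Mandelbaum. Continuous multi-armed bandits and multiparameter processes. \emph{Ann. Probab.}, 15:1527--1556, 1987.

\bibitem{NN} A.~Neufeld and M.~Nutz. Nonlinear L\'evy processes and their characteristics. \emph{Trans. Amer. Math. Soc.}, 369:69--95, 2017.

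\bibitem{Peng} S.~Peng. \emph{Nonlinear Expectations and Stochastic Calculus under Uncertainty}. Springer, Berlin, 2019.

\bibitem{RS} X.~Ros-Oton and J.~Serra. Regularity theory for general stable operators. \emph{J. Differential Equations}, 260:8675--8715, 2016.

\bibitem{Sato} K.~Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

\bibitem{Si} L.~Simon. Schauder estimates by scaling. \emph{Calc. Var. Partial Differential Equations}, 5:391--407, 1997.

\bibitem{Sion} M.~Sion. On general minimax theorems. \emph{Pacific J. Math.}, 8:171--176, 1958.

\bibitem{T} N.~S. Trudinger. Weak solutions of Hessian equations. \emph{Comm. Partial Differential Equations}, 22:1251--1261, 1997.

\end{thebibliography}

\end{document}
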